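# A Subexponential Local Algorithm for Alternating Büchi Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

Game graphs in verification are often too large to construct, even when the winner needs only a small part of the graph to win. Suppose that the winner from a given vertex can win without leaving some set of $k$ vertices. On graphs of outdegree two, the classical local search determines the winner in time $2^{O(k)}$, and finding such a set requires $\Omega(2^k)$ steps. We show that naming the winner is much easier than finding the set. We give a deterministic algorithm for Büchi and parity games whose running time is $2^{O(\sqrt{k\log k})}$ for constant outdegree and $k^{O(\sqrt k)}$ in general, whatever the size of the graph. For layered games of outdegree two we reduce the time to $2^{O(k^{1/3}\log^{2/3}k)}$. Finally, we show that $\Theta(k^2)$ vertices have to be inspected if computation is free. These results concern local solving. They do not improve the quadratic worst-case bound for computing the whole winning set.

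## 1 Introduction

Let $(V,E)$ be a directed graph in which every vertex belongs to player 1 or to player 2, and let $B\subseteq V$. A token starts at a vertex $s$, and at every step the owner of the current vertex pushes it along an edge. In the *alternating Büchi game*, player 1 wins if the token returns to $B$ forever, and player 2 wins otherwise. A *dominion* of a player is a set of vertices inside which that player can keep the token and win [15]. The *global* problem asks for the winner at every vertex. The *local* problem asks for the winner at $s$ only, and the graph is generated as it is explored.

These games underlie the synthesis of reactive systems [18] and the verification of open systems [2]. Chatterjee and Henzinger [8] solved the global problem in $O(n^2)$ time on graphs with $n$ vertices, which is optimal for dense graphs. For sparse graphs the best bound is $O(n^2/\log n)$ [10, 9]. It comes from a local search for dominions of logarithmic size. Two neighbouring problems have moved further. Maximal end-components can be computed in near-linear expected time [7]. Parity games were solved in quasi-polynomial time [5], and more recently in polynomial time by means of a price search due to OpenAI (see [11]).

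In applications the graph is usually exponentially larger than its description, and even linear time is too slow. This has led to many local solvers [17, 20, 14], and to proof-number search for AND/OR graphs [1]. Their purpose is to finish quickly when the winner has a small dominion, but their worst-case guarantees depend on the size of the whole graph. For AND/OR *trees*, one can match the size of the smallest winning strategy up to a factor determined by the tree [6]. In a graph, however, a dominion with $k$ vertices may unfold into a tree of size $2^{\Omega(k)}$. To our knowledge, no running time subexponential in $k$ and independent of the size of the graph was known.

**Our contributions.** We are given $s$ and a number $k$. Our algorithms name a player whose opponent has no dominion of at most $k$ vertices containing $s$. Hence they name the winner whenever the winner has such a dominion. All of them are deterministic.

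1. For Büchi games of outdegree at most $b$ we obtain time $2^{O(\sqrt{k\log k\log b})}$, and for unbounded outdegree we obtain time $k^{O(\sqrt k)}$ (Theorem 3.1). The same holds for parity games. For constant outdegree, this raises the dominion size that can be handled in time $n^{o(1)}$ from $o(\log n)$ to $o(\log^2n/\log\log n)$.
2. For layered games of outdegree two and depth $d$ we obtain time $k^{O(1)}2^{O(\sqrt{d\log k})}$ (Theorem 4.1). We also obtain time $2^{O(k^{1/3}\log^{2/3}k)}$ for every depth (Theorem 4.2). The first bound is polynomially smaller than the game tree even when $k=2^{\delta d}$ for a small constant $\delta$.
3. If computation is free, it suffices to inspect $k(k+1)$ vertices, and $\Omega(k^2)$ inspections are necessary. In contrast, $\Omega(2^k)$ inspections are needed to output the dominion, or to decide whether there is one (Section 5).

The main question left by [8] is whether sparse Büchi games can be solved globally in truly subquadratic time. We do not settle it. The local search of [10] must tell a vertex in a small dominion of player 2 from a vertex in no small dominion. Our algorithms do not make this distinction, and by Theorem 5.3 no purely local algorithm can make it quickly.

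Our technique has two parts. (1) We never look for the dominion of the winner. We look for small sets that must meet every small dominion of the loser, and we find so many disjoint ones that no such dominion can exist. This way of counting comes from the bound on decision tree depth by certificate size [4, 21]. That argument needs a smallest certificate in every step. We replace this requirement by a choice between two kinds of rounds, balanced in the spirit of the size–width trade-off for resolution [3]. (2) In layered games we compute the small sets by linear programming, using the convex relaxation attached to a Boolean formula [13]. We cross long narrow parts of a dominion with the sunflower reduction of Razborov [19].

Section 2 contains the definitions. Section 3 presents the algorithm for Büchi games and Section 4 the algorithms for layered games. Section 5 determines the number of inspected vertices.

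## 2 Definitions

**Game graphs.** A *game graph* $G=((V,E),(V_1,V_2))$ is a directed graph together with a partition of its vertices between players 1 and 2. The graph may be infinite. Each vertex $v$ has a nonempty set $\mathsf{Out}(v)$ of successors. A *sink* is a vertex whose only edge is a self-loop. Logarithms are to base 2.

*Plays, strategies and objectives.* A *play* is an infinite path. A *strategy* for player $\ell$ selects a successor for each finite path that ends in $V_\ell$. Given a set $B$ of Büchi vertices, player 1 wins the plays that visit $B$ infinitely often, and player 2 wins all others. In particular, a sink is won by player 1 exactly if it lies in $B$. The winner of a play does not depend on any finite prefix. A player *wins from* $v$ if some strategy of that player wins all plays from $v$ that follow it.

*Dominions.* A finite set $D$ is a *dominion* of player $\ell$ if

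- (a) every vertex of player $\ell$ in $D$ has a successor in $D$,
- (b) every vertex of the opponent in $D$ has all its successors in $D$, and
- (c) player $\ell$ wins from every vertex of the subgame induced by $D$.

Player $\ell$ then wins from $D$ in $G$ as well, so dominions of different players are disjoint. If $s\in D$, the vertices reachable from $s$ inside $D$ again form a dominion.

*The local problem.* The input consists of a vertex $s$ and an integer $k\ge2$. A dominion is *small* if it has at most $k$ vertices. The answer $\ell\in\{1,2\}$ is *correct* if $s$ lies in no small dominion of the opponent of $\ell$. A correct answer always exists. If $s$ lies in a small dominion, the only correct answer is the winner.

The algorithm learns the graph by *inspecting* vertices. An inspection of $v$ returns the owner of $v$, whether $v\in B$, and the list of successors, cut off after $k+1$ entries. Vertex names fit in a machine word.

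**Fact 1.** We may assume that all outdegrees are at most $b$, where $2\le b\le k$.

*Proof.* Turn each vertex with more than $k$ successors into a sink won by its owner. By (b), a small dominion of player $\ell$ contains no such vertex of the opponent. It therefore remains a dominion of player $\ell$. An answer that is correct in the new game is thus correct in the old one. ∎

## 3 Local Algorithms for Büchi Games

We first describe the games that an algorithm can form from the part of the graph it has seen. We then recall the classical search and present the new algorithm.

*Partial games.* Let $X$ be a finite set of inspected vertices. Its *frontier* is
$$F=\Big(\{s\}\cup\bigcup_{v\in X}\mathsf{Out}(v)\Big)\setminus X .$$
For $Y\subseteq F$, the *partial game* $G(X,Y)$ has vertex set $X\cup F$. The vertices of $X$ keep their edges, owners and Büchi marks. The vertices of $Y$ become sinks won by player 1, and those of $F\setminus Y$ become sinks won by player 2. We call $Y$ *sufficient* if player 1 wins $G(X,Y)$ from $s$.

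LEMMA 3.1. *Let $Y\subseteq F$, and let $D$ be a dominion of $G$ that contains $s$.*

1. *If $D$ belongs to player 1 and $D\cap F\subseteq Y$, then $Y$ is sufficient.*
2. *If $D$ belongs to player 2 and $Y$ is sufficient, then $D\cap Y\neq\emptyset$.*

*Proof.* In $G(X,Y)$, let the owner of $D$ follow a strategy that wins inside $D$, for as long as the token is in $X$. A play that never leaves $X$ is a play in $D$ that follows this strategy, so the owner of $D$ wins it. Every other play ends in a sink of $D\cap F$.

In part 1 all these sinks are won by player 1, so $Y$ is sufficient. In part 2, if $D\cap Y$ were empty, all these sinks would be won by player 2. Then player 2 would win from $s$, a contradiction. ∎

**3.1 Classical local search.** Let $X$ consist of all vertices at distance at most $k-1$ from $s$. Answer 1 if the empty set is sufficient, and answer 2 otherwise. The part of a small dominion that is reachable from $s$ lies in $X$, so Lemma 3.1 shows that the answer is correct. The running time is $b^{O(k)}$.

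**3.2 New algorithm.** We now reduce the exponent from $k$ to about $\sqrt k$.

**Notations.** The algorithm has an integer parameter $j$ with $1\le j\le k$, and we put $r=kjb$. It maintains a set $X$, its frontier $F$, and two counters $L$ and $H$.

**The new algorithm** NEWLOCAL. The algorithm works in rounds. In each round it looks for a sufficient set that is a very small fraction of the frontier.

If it finds one, it inspects only that set. Such a *light* round barely enlarges the frontier, and it uncovers a new vertex of every dominion of player 2 that contains $s$.

If it finds none, it inspects the whole frontier. Such a *heavy* round is expensive, but it uncovers more than $j$ new vertices of every dominion of player 1 that contains $s$. The details follow.

1. Set $X:=\emptyset$, $L:=0$ and $H:=0$.
2. Split $F$ into $r$ blocks, each of size at most $\lceil |F|/r\rceil$. Blocks may be empty.
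3. For every union $Y$ of $j$ blocks, solve $G(X,Y)$.
4. If one of these sets $Y$ is sufficient, inspect its vertices and set $X:=X\cup Y$ and $L:=L+1$. Otherwise inspect all of $F$ and set $X:=X\cup F$ and $H:=H+1$.
5. If $L>k$, answer 1. If $(j+1)H>k$, answer 2. Otherwise recompute $F$ and go to Step 2.

Every round increases a counter, so there are at most $k+1$ light rounds and at most $k/j+1$ heavy rounds.

LEMMA 3.2. *Let $D$ be a dominion that contains $s$. After every round, $|D\cap X|\ge L$ if $D$ belongs to player 2, and $|D\cap X|\ge(j+1)H$ if $D$ belongs to player 1.*

*Proof.* Suppose that $D$ belongs to player 2. In a light round the set $Y$ is sufficient, so it meets $D$ by Lemma 3.1(2). Since $Y$ is disjoint from $X$, the round increases $|D\cap X|$.

Suppose that $D$ belongs to player 1, and consider a round in which $|D\cap F|\le j$. Then $D\cap F$ is contained in a union of $j$ blocks. This union is sufficient by Lemma 3.1(1), so the round is light. Hence $|D\cap F|\ge j+1$ in every heavy round, and such a round adds all these vertices to $X$. ∎

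LEMMA 3.3. *The answer of* NEWLOCAL *is correct.*

*Proof.* If the answer is 1, then $L>k$. By Lemma 3.2, every dominion of player 2 that contains $s$ has more than $k$ vertices. If the answer is 2, then $(j+1)H>k$, and the same conclusion holds for player 1. ∎

**Running time analysis.** The point is that all light rounds together enlarge the frontier only by a constant factor.

LEMMA 3.4. *At all times $|F|+r\le4(r+1)\,b^{k/j+1}$.*

*Proof.* Let $g=|F|+r$. Initially $g=r+1$. A heavy round multiplies $|F|$ by at most $b$, and hence it multiplies $g$ by at most $b$.

A light round inspects at most $j(|F|/r+1)$ vertices, and each adds at most $b$ vertices to the frontier. Thus $g$ increases by at most
$$bj\Big(\frac{|F|}{r}+1\Big)=\frac{|F|}{k}+\frac rk=\frac gk .$$
There are at most $k+1$ light rounds, and $(1+1/k)^{k+1}\le4$. The bound on the number of heavy rounds completes the proof. ∎

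LEMMA 3.5. NEWLOCAL *runs in time $k^{O(1)}\,b^{2k/j}\,(ekb)^j$.*

*Proof.* There are $O(k)$ rounds, and each adds a subset of the frontier to $X$. By Lemma 3.4, every partial game has at most $N=k^{O(1)}b^{k/j}$ vertices. A Büchi game with $N$ vertices can be solved in $O(N^2)$ time [8, Theorem 3.2]. A round solves $\binom rj\le(er/j)^j=(ekb)^j$ such games. ∎

Choose $j=\lceil\sqrt{k\log b/\log k}\,\rceil$. Since $b\le k$, the logarithm of the bound in Lemma 3.5 is
$$O\Big(\frac{k\log b}{j}+j\log k\Big)=O\big(\sqrt{k\log k\log b}\big).$$
Together with Fact 1 and Lemma 3.3, this proves our main result.

THEOREM 3.1. *For Büchi games of outdegree at most $b$, the local problem can be solved deterministically in time $2^{O(\sqrt{k\log k\log b})}$. For arbitrary outdegrees it can be solved in time $k^{O(\sqrt k)}$.*

The proof used only two properties of the objective. The winner of a play does not depend on a finite prefix, and finite games can be solved in polynomial time. Parity games have the first property by definition and the second by [11, Theorem 1].

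COROLLARY 3.1. *Theorem 3.1 also holds for parity games, with any number of priorities.*

## 4 Faster Algorithms for Layered Games

In this section we go below the square root for games in which a position determines the number of moves played. These are the AND/OR graphs that arise from game trees by merging equal positions.

**Layered games.** A game is *layered of depth $d$* if its vertices are partitioned into layers $V^0,\dots,V^d$ as follows. The start vertex lies in $V^0$, and all vertices of $V^d$ are sinks. Every other vertex is a sink or has at most two successors, which lie in the next layer.

**Notations.** A *formula* is built from variables and constants by $\wedge$ and $\vee$. A set $A$ of variables is a *1-certificate* of $\varphi$ if $\varphi$ is true when exactly the variables in $A$ are true. It is a *0-certificate* if $\varphi$ is false when exactly the variables in $A$ are false. The dual formula $\varphi^*$ arises by exchanging $\wedge$ with $\vee$ and true with false. This exchanges the two kinds of certificates.

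For $v\in V^t$ and $t'\ge t$, we define a formula $\varphi(v,t')$ whose variables are vertices of $V^{t'}$.

- If $t=t'$, it is the variable $v$.
- If $t<t'$ and $v$ is a sink, it is the constant true if player 1 wins $v$, and false otherwise.
- Otherwise it is the disjunction (for $v\in V_1$) or the conjunction (for $v\in V_2$) of $\varphi(u,t')$ over the successors $u$ of $v$.

This formula has size $O(2^{t'-t})$. Induction on $t'-t$, using the definition of a dominion, gives the following.

**Fact 2.** Let $D$ be a dominion that contains $v$. Then $D\cap V^{t'}$ is a 1-certificate of $\varphi(v,t')$ if $D$ belongs to player 1, and a 0-certificate if $D$ belongs to player 2.

**4.1 Evaluating a formula with few queries.** We attach a linear program $\mathrm{LP}(\varphi)$ to a formula $\varphi$, following the construction in [13]. Each node $g$ of the formula has a number $\lambda_g\ge0$ and a vector $x^g\ge0$ indexed by the variables. The constraints are as follows.

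- At the root, $\lambda_g=1$.
- At a conjunction, every child has the same $\lambda$ and the same vector as $g$.
- At a disjunction, $\lambda_g$ and $x^g$ are the sums of those of the children.
- At a leaf labelled by the variable $u$, we have $x^g_u\ge\lambda_g$.
- At a leaf labelled false, $\lambda_g=0$.

We write $x$ for the vector at the root and minimize $\sum_ux_u$. An infeasible program has value $\infty$. The program can be solved in time polynomial in the size of $\varphi$ [16].

LEMMA 4.1. *The following assertions hold.*

1. *The value of $\mathrm{LP}(\varphi)$ is at most the size of any 1-certificate.*
2. *Every feasible solution satisfies $\sum_{u\in Z}x_u\ge1$ for every 0-certificate $Z$.*

*Proof.* Let $A$ be a 1-certificate, and make exactly the variables in $A$ true. Mark the root, all children of a marked conjunction, and one true child of each marked disjunction. At marked nodes set $\lambda_g=1$ and let $x^g$ be the indicator vector of $A$. At all other nodes set both to zero. This solution is feasible, which proves part 1.

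For part 2, make exactly the variables in $Z$ false. We claim that every false node $g$ satisfies $\sum_{u\in Z}x^g_u\ge\lambda_g$. At a leaf this follows from its constraint. A false conjunction inherits the inequality from a false child. At a false disjunction all children are false, and we add their inequalities. The claim at the root is part 2. ∎

LEMMA 4.2. *There is a procedure that is given $\varphi$ and $k$, queries at most $k^2(k+1)$ variables of an unknown assignment, and runs in time polynomial in $k$ and the size of $\varphi$. It has the following guarantees.*

1. *It returns true if some 1-certificate of size at most $k$ consists of true variables.*
2. *It returns false if some 0-certificate of size at most $k$ consists of false variables.*

*Proof.* Repeat the following step $k+1$ times. Solve the linear program of the current formula, and return false if its value exceeds $k$. Otherwise query the at most $k^2$ variables with $x_u\ge1/k$, and substitute the answers into the formula. After the last step return true.

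Let $A$ be a certificate as in part 1. Its unqueried variables always form a 1-certificate of the current formula. By Lemma 4.1(1) the value never exceeds $k$, and the procedure returns true.

Let $Z$ be a certificate as in part 2. Its unqueried variables always form a 0-certificate of the current formula. By Lemma 4.1(2), in each completed step one of them has $x_u\ge1/k$ and is queried. This can happen at most $k$ times, so the procedure returns false. ∎

THEOREM 4.1. *For layered games of depth $d$, the local problem can be solved in time $k^{O(1)}2^{O(\sqrt{d\log k})}$.*

*Proof.* Let $h=\lceil\sqrt{d\log k}\,\rceil$. We assign truth values to vertices recursively. A sink is true if player 1 wins it. To evaluate any other vertex $v\in V^t$, apply Lemma 4.2 to $\varphi(v,\min\{t+h,d\})$ and answer its queries by recursive calls.

By Fact 2 and backward induction on the layers, all vertices of a small dominion of player 1 are true, and all vertices of a small dominion of player 2 are false. We answer 1 exactly if $s$ is true.

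The recursion has depth at most $\lceil d/h\rceil$. Each call makes at most $2k^3$ recursive calls and spends time $k^{O(1)}2^{O(h)}$. The total is as claimed. ∎

**4.2 Removing the dependence on the depth.** A small dominion can be wide in only few layers. We cross the wide parts with Lemma 4.2. For the narrow parts we show that a stretch of any length costs only one level of recursion.

LEMMA 4.3. *Given $\varphi$ and $1\le j\le k$, one can list $k^{O(j)}$ sets of at most $j$ variables, in time $k^{O(j)}$ times a polynomial in the size of $\varphi$, with the following properties.*

1. *Every listed set meets every 0-certificate of size at most $k$.*
2. *Every 1-certificate of size at most $j$ contains a listed set.*

*Proof.* We search recursively, starting from $C=\emptyset$. Let $\psi$ be $\varphi$ with the variables of $C$ set to true, and solve $\mathrm{LP}(\psi^*)$. If its value exceeds $k$, list $C$. Otherwise let $y$ be an optimal root vector. If $|C|<j$, continue with $C\cup\{u\}$ for each of the at most $jk$ variables $u$ with $y_u\ge1/j$. The search tree has $k^{O(j)}$ nodes.

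A 0-certificate of $\varphi$ that avoids $C$ is a 1-certificate of $\psi^*$. If $C$ is listed, Lemma 4.1(1) shows that such a certificate has more than $k$ elements. This proves part 1.

Let $A\supseteq C$ be a 1-certificate of $\varphi$ with $|A|\le j$, and suppose that $C$ is not listed. Then $A\setminus C$ is a 0-certificate of $\psi^*$. By Lemma 4.1(2), it contains a variable $u$ with $y_u\ge1/j$. In particular $|C|<j$, and the search continues with $C\cup\{u\}\subseteq A$. Following such steps, we reach a listed subset of $A$. ∎

*Blockers.* A set $C$ is a *blocker* for $v$ if it meets every small dominion of player 2 that contains $v$. A *sunflower* is a family of sets whose pairwise intersections all equal one set, called its *core*. More than $i!\,k^i$ distinct sets of size $i$ always include a sunflower with $k+1$ members. The greedy proof of this fact finds one in time polynomial in the size of the family [12].

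To *reduce* a family of sets of size at most $j$, we replace such sunflowers by their cores until at most $i!\,k^i$ sets of each size $i$ remain. The reduced family has $k^{O(j)}$ members, and every original set contains one of them.

Reduction also preserves blockers. Indeed, the members of a sunflower are disjoint outside the core. If there are $k+1$ members, a small dominion misses one of these disjoint parts, so it meets that member in the core.

**The algorithm** NEWLAYERED. Put
$$h=\lceil k^{1/3}\log^{2/3}k\rceil,\qquad j=\lceil h/\log k\rceil,\qquad q=\lfloor k/(jh)\rfloor .$$
The part of a small dominion that is reachable from $s$ lies in the first $k$ layers. We may therefore assume that $d=h\lceil k/h\rceil$, either by turning the vertices of that layer into sinks or by adding empty layers. For $0\le i<d/h$, *band* $i$ consists of the layers $ih+1,\dots,(i+1)h$.

For every set $I$ of at most $q$ bands we define a truth value $\mathsf{Eval}_I(v)$. The algorithm answers 1 if $\mathsf{Eval}_I(s)$ is true for some $I$, and it answers 2 otherwise.

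A sink is true if player 1 wins it. For any other vertex $v\in V^t$, let $i=\lceil t/h\rceil$ and proceed as follows.

1. *Wide step.* If $i\in I$ or $i=d/h$, apply Lemma 4.2 to $\varphi(v,\min\{(i+1)h,d\})$. Answer its queries by recursive calls.
2. *Narrow step.* Otherwise let $i,\dots,i'$ be the maximal run of consecutive bands outside $I$ that starts at $i$.
   - (a) Set $\mathcal F_t=\{\{v\}\}$, and process the bands of the run in order. For each layer $t'$ of the current band, compute a family $\mathcal F_{t'}$ as follows. Let $t''$ range over the layers of the preceding band, or let $t''=t$ if the current band is $i$. For every $C\in\mathcal F_{t''}$, apply Lemma 4.3 to $\bigwedge_{u\in C}\varphi(u,t')$, where an empty conjunction is true. Collect all listed sets and reduce the resulting family.
   - (b) For each layer $t'$ of band $i'$, try to perform the following operation $k+1$ times. Pick a member of $\mathcal F_{t'}$ that contains no vertex already found to be false, and evaluate its vertices recursively. The same member may be picked again.
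   - (c) Return true if all $k+1$ operations were possible for some layer $t'$. Otherwise return false.

LEMMA 5.0 below is not needed for this section; correctness rests on the next two lemmata.

LEMMA 4.4. *If $v$ lies in a small dominion $D$ of player 2, then $\mathsf{Eval}_I(v)$ is false for every $I$.*

*Proof.* We use backward induction on the layers. The claim is clear for sinks. For a wide step it follows from Fact 2 and Lemma 4.2(2).

In a narrow step, every member of every family is a blocker for $v$. This is true for $\{v\}$. Suppose that $C\in\mathcal F_{t''}$ is a blocker, and let $D'$ be any small dominion of player 2 that contains $v$. Then $D'$ contains some $u\in C$. By Fact 2, $D'\cap V^{t'}$ is a 0-certificate of the conjunction formed from $C$. By Lemma 4.3(1) it meets every listed set, so the listed sets are blockers. Reduction preserves this.

Consequently every set picked in (b) contains a vertex of $D$. That vertex is false by induction, and by the rule for picking it has not been evaluated before. Since $|D|\le k$, at most $k$ operations are possible in each layer, and the step returns false. ∎

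LEMMA 4.5. *Let $D$ be a small dominion of player 1. Let $I$ be the set of bands in which every layer contains more than $j$ vertices of $D$. Then $|I|\le q$, and $\mathsf{Eval}_I(v)$ is true for all $v\in D$.*

*Proof.* Each band in $I$ contains more than $jh$ vertices of $D$, so $|I|\le q$. We again use backward induction. The claim is clear for sinks, and for a wide step it follows from Fact 2 and Lemma 4.2(1).

Consider a narrow step. Call a layer *thin* if it contains at most $j$ vertices of $D$. Every band of the run has a thin layer. We show, band by band, that $\mathcal F_{t'}$ contains a subset of $D$ whenever $t'$ is a thin layer of the run.

Some set $C\subseteq D$ is used in the computation of $\mathcal F_{t'}$. It is either $\{v\}$ or a member of the family of a thin layer in the preceding band. By Fact 2, $D\cap V^{t'}$ is a 1-certificate of the conjunction formed from $C$, and it has at most $j$ elements. By Lemma 4.3(2), one of its subsets is listed. After reduction, a subset of that set remains.

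In particular, the family of a thin layer of band $i'$ contains a subset of $D$. Its vertices are true by induction, so it can always be picked in (b). The step returns true. ∎

**Running time analysis.** The wide and the narrow steps both use formulas that span at most $2h$ layers.

LEMMA 4.6. NEWLAYERED *runs in time $2^{O(h)}k^{O(j+q+1)}$.*

*Proof.* All formulas have size $O(j4^h)$, and all reduced families have $k^{O(j)}$ members. Apart from its recursive calls, a step therefore takes time $2^{O(h)}k^{O(j)}$.

A wide step makes at most $2k^3$ recursive calls, and a narrow step makes at most $hj(k+1)$. Both numbers are $k^{O(1)}$.

A narrow step calls only vertices of band $i'$. Each of these is a sink or takes a wide step, because the run was maximal. A wide step either passes a band of $I$ or reaches layer $d$. Hence the recursion has depth $O(q+1)$. Finally, there are $k^{O(q+1)}$ choices of $I$. ∎

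We have $j\log k=O(h)$ and $q\log k\le k\log^2k/h^2\le h$. Lemmata 4.4, 4.5 and 4.6 now give the following result.

THEOREM 4.2. *For layered games of any depth, the local problem can be solved deterministically in time $2^{O(k^{1/3}\log^{2/3}k)}$.*

## 5 The Number of Inspected Vertices

In this section we count only inspections. We show that naming the winner takes polynomially many, whereas finding the dominion takes exponentially many.

**5.1 Naming the winner.** The upper bound is the argument of [4, 21], applied to partial games.

THEOREM 5.1. *The local problem for Büchi and parity games can be solved with at most $k(k+1)$ inspections. With an NP oracle, the running time is polynomial in $k$.*

*Proof.* Start with $X=\emptyset$ and repeat the following $k+1$ times. If no set $Y\subseteq F$ of size at most $k$ is sufficient, answer 2. Otherwise inspect such a set and add it to $X$. After the last repetition answer 1.

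The answer 2 is correct by Lemma 3.1(1). The answer 1 is correct by Lemma 3.1(2), because each dominion of player 2 that contains $s$ has met $k+1$ disjoint sets. The partial games have size polynomial in $k$ and can be solved in polynomial time. Thus finding $Y$ is an NP search problem. ∎

In particular, a superpolynomial lower bound on the computation time needed for the local problem would imply $\mathrm P\ne\mathrm{NP}$.

THEOREM 5.2. *Every randomized algorithm that solves the local problem with error probability at most $1/3$ makes $\Omega(k^2)$ inspections in the worst case. This holds even if $s$ is promised to lie in a small dominion.*

*Proof.* Let $k\ge3$ and $p=\lfloor(k-1)/2\rfloor$. The vertex $s$ belongs to player 2 and has $p$ successors, which belong to player 1. Each of them has its own *group* of $p$ sinks.

In the first distribution, one uniformly random sink in each group is a Büchi vertex. Then player 1 has a dominion with $2p+1\le k$ vertices. The second distribution is obtained from the first by removing the Büchi mark in a uniformly random group. Then player 2 has a dominion with $p+2\le k$ vertices.

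Run an algorithm with at most $T$ inspections on the first distribution, and fix a group. Let $P$ be the number of its sinks that are inspected until the Büchi sink is found or the run ends. Given the history, each of the first $\lfloor p/2\rfloor$ of these inspections finds the Büchi sink with probability at most $2/p$. Moreover, $\Pr[P>p/2]\le2\,\mathbb E[P]/p$. So the Büchi sink of this group is found with probability at most $4\,\mathbb E[P]/p$. Summing over the groups, at most $4T/p$ Büchi sinks are found in expectation.

The runs on the two coupled inputs differ only if the first run finds the sink whose mark is removed. This has probability at most $4T/p^2$. A correct algorithm needs this probability to be at least $1/3$, so $T\ge p^2/12$. ∎

**5.2 Finding the dominion.** The next bound shows that the algorithms of Sections 3 and 4 cannot be made to output a winning strategy.

THEOREM 5.3. *Fix a player $\ell$ and consider layered games. With error probability at most $1/3$, each of the following tasks requires $\Omega(2^k)$ inspections.*

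1. *Output a small dominion of player $\ell$ that contains $s$, under the promise that one exists.*
2. *Distinguish the case that $s$ lies in a small dominion of player $\ell$ from the case that $s$ lies in no small dominion.*

*Proof.* Take a complete binary tree of depth $k-1$ with root $s$, in which all inner vertices belong to player $\ell$ and all leaves are sinks. Suppose first that the opponent wins every leaf. Then the only dominion that contains $s$ is the whole tree, which is not small.

Now let player $\ell$ win one uniformly random leaf. The path to that leaf is a small dominion of player $\ell$, and every dominion that contains $s$ includes the leaf.

An algorithm with $T$ inspections sees the special leaf with probability at most $T/2^{k-1}$. Until then it behaves as on the first game. It therefore distinguishes the two cases with advantage at most $T/2^{k-1}$. Its output, which has at most $k$ vertices, contains the special leaf with probability at most $(T+k)/2^{k-1}$. Both bounds follow. ∎
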